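\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{oss}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Km}{K_{\mathrm{min}}}
\newcommand{\KM}{K_{\mathrm{Mm}}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Universality and Complexity of Max-Min Lyapunov Functions\\ for State-Dependent Switched Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Della Rossa, Tanwani and Zaccarian gave sufficient stability conditions based on max-min combinations of quadratic forms, and asked whether these functions are universal for linear systems with state-dependent switching. We prove that they are. In any dimension, and with sliding motions allowed, asymptotic stability is equivalent to the existence of a Lyapunov function that is a minimum of finitely many quadratics. For homogeneous inclusions with stability margin $\delta$ and overshoot $\kappa$, the worst-case number of quadratics in the minimum is $(\kappa^2/\delta^3)^{n-1}$, up to powers of $\log\kappa$. With both max and min, the dependence on $\kappa$ becomes essentially linear. We also give a sequence of linear matrix inequalities which is necessary and sufficient for stability. Finally, for polyhedral switching regions in $\R^4$, we show that stability is undecidable, so that no computable function of the system data bounds the number of quadratics.
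\end{abstract}

\section{Introduction}

A family of candidate Lyapunov functions is called \emph{universal} for a class of systems if it contains a Lyapunov function for each asymptotically stable system of the class. When the family is finitely parameterized, universality guarantees that a numerical search can succeed. For linear systems under \emph{arbitrary switching}, polyhedral functions and maxima of quadratics are universal \cite{MP,HB,MCS}, although the number of pieces cannot be bounded uniformly \cite{AJ,MCS}. These results rest on the existence of a convex Lyapunov function.

Convexity is lost when the switching is \emph{state-dependent} \cite{BS,DTZ}. We consider
\begin{equation}\label{eq:sw}
\dot x\in F(x):=\co\{A_ix\mid x\in\Omega_i\},\qquad
\Omega_i:=\{x\in\R^n\mid x^\top Q_{ij}x\ge0,\ j=1,\dots,m\},
\end{equation}
where the symmetric cones $\Omega_1,\dots,\Omega_M$ cover $\R^n$. The case $m=1$ contains the Filippov regularizations studied in \cite[Section 6]{DTZ}. Symmetric polyhedral partitions are also covered: if $C=\{x\mid c_a^\top x\ge0\ \forall a\}$, then $C\cup-C=\{x\mid (c_a^\top x)(c_b^\top x)\ge0\ \forall a,b\}$.

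For such systems, general converse theorems provide smooth Lyapunov functions \cite{CLS}, which can be taken homogeneous \cite{NYN}. Computational methods use piecewise quadratic \cite{JR} or piecewise affine \cite{BGH} functions. The main theorem of Della Rossa, Tanwani and Zaccarian \cite{DTZ} is a sufficient condition for stability in terms of max-min functions and their set-valued Lie derivatives. They specialize it to max-min of quadratics, and leave the universality of this family as an open problem. The closest converse result we know is due to Lu and Zhang \cite{LZ}, who show that minima of quadratics are universal as \emph{control}-Lyapunov functions for switched linear systems. There, one well-chosen mode has to decrease the function. Here every Filippov solution has to do so.

The contributions of this article are the following.
\begin{itemize}
\item The condition of \cite{DTZ} is also necessary, already for minima of quadratics, and these functions approximate the growth exponent arbitrarily well (Theorem~\ref{thm:main}).
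\item The number of quadratics needed in a minimum is determined up to logarithmic factors, and max-min combinations are shown to be much more economical (Theorem~\ref{thm:count}).
\item The matrix inequalities of \cite{DTZ} can be infeasible for a stable system, however many quadratics are used (Example~\ref{ex:main}). A modification of them is linear and lossless (Theorem~\ref{thm:lmi}).
\item Stability of \eqref{eq:sw} is undecidable in dimension four, and the number of quadratics has no computable bound (Theorem~\ref{thm:undec}).
\end{itemize}

Undecidability of stability is known for discrete-time piecewise affine maps \cite{BBKPT}, for rectangular hybrid automata in dimension five \cite{PV}, and, since very recently, for homogeneous polynomial vector fields in large dimension \cite{SLL}. We are not aware of an earlier result for continuous-time conewise linear systems with Filippov solutions.

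The paper is organized as follows. Section~\ref{sec:ex} contains an example and Section~\ref{sec:prel} the definitions. Universality is proved in Section~\ref{sec:univ}, and the number of quadratics is estimated in Section~\ref{sec:count}. Section~\ref{sec:lin} deals with matrix inequalities and undecidability, and Section~\ref{sec:conc} lists what remains open.

\section{A Motivating Example}\label{sec:ex}

For $m=1$, Algorithm~1 of \cite{DTZ} searches for $P_1,\dots,P_K\succ0$ and nonnegative multipliers such that
\begin{equation}\label{eq:bmi}
A_i^\top P_{\Phi(\rho)}+P_{\Phi(\rho)}A_i+\sum_{k=1}^{K-1}\tau_{i,k}(\rho)(P_{\rho_{k+1}}-P_{\rho_k})+\beta_i(\rho)Q_i\prec0
\end{equation}
for every mode $i$ and every permutation $\rho$ of $\{1,\dots,K\}$. The index $\Phi(\rho)$ is determined by the chosen max-min structure. One might hope that \eqref{eq:bmi} is feasible for large $K$ whenever the system is stable. This is not so.

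\begin{example}\label{ex:main}
Take $n=2$ and
\[
A_1=\begin{bmatrix}1&-1\\1&1\end{bmatrix},\qquad A_2=\begin{bmatrix}-2&-1\\1&-2\end{bmatrix},\qquad Q_1=-Q_2=\diag(1,-1).
\]
Solutions rotate at unit speed, and each half turn multiplies their norm by $e^{\pi/2-\pi}<1$. Hence the system is globally asymptotically stable (GAS). Given any $P_1,\dots,P_K\succ0$, let $\rho$ order them by nondecreasing trace. For $i=1$, the trace of the left-hand side of \eqref{eq:bmi} is at least $2\operatorname{tr}P_{\Phi(\rho)}>0$. So the full family \eqref{eq:bmi} is infeasible for every $K$ and every max-min structure.
\end{example}

We will see that the defect lies in the multipliers, and not in the class of functions.

\section{Homogeneous Inclusions and Max-Min Certificates}\label{sec:prel}

We denote by $\B$ the closed Euclidean unit ball. The letters $c,C$ stand for positive constants which may change from line to line. Unless stated otherwise, they depend only on $n$. We work with inclusions
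\begin{equation}\label{eq:di}
\dot x\in F(x)
\end{equation}
under the following assumption, which \eqref{eq:sw} satisfies.

\begin{assumption}\label{ass}
The map $F:\R^n\rightrightarrows\R^n$ has closed graph and nonempty compact convex values. Moreover $F(\lambda x)=\lambda F(x)$ for all $\lambda\in\R\setminus\{0\}$, and there is $a>0$ such that $F(x)\subset a|x|\B$ for all $x$.
\end{assumption}

Solutions then exist for all $t\ge0$. The \emph{exponent} $\lambda(F)$ is the infimum of the $\lambda$ for which $|x(t)|\le be^{\lambda t}|x(0)|$ holds for all solutions, with some constant $b$.

A \emph{max-min of $K$ quadratics} is a function
\[
V(x)=\max_j\min_{k\in S_j}x^\top P_kx,
\]
where $P_1,\dots,P_K\succ0$ are distinct and the $S_j\subset\{1,\dots,K\}$ are nonempty. By distributivity, any nested expression in max and min can be put in this form. An index $k$ is \emph{active} at $x$ if $V(x)=x^\top P_kx$. It is \emph{essentially active}, written $k\in\alpha_V(x)$, if $x$ lies in the closure of the interior of the set where $k$ is active. The set-valued Lie derivative is
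\[
\dot{\overline V}_F(x)=\{b\in\R\mid \exists f\in F(x):\ 2x^\top P_kf=b\ \ \forall k\in\alpha_V(x)\}.
\]

\begin{defn}
A max-min of quadratics $V$ is a \emph{certificate} for \eqref{eq:di} if, for some $\varepsilon>0$, we have $\max\dot{\overline V}_F(x)\le-\varepsilon|x|^2$ for all $x$, with $\max\emptyset=-\infty$.
\end{defn}

By homogeneity, this is the hypothesis of \cite[Theorem 1]{DTZ}. That theorem states that a certificate decreases along all solutions and that \eqref{eq:di} is then GAS.

\begin{defn}
For $\delta\in(0,1]$, let $F_\delta(x):=\co F(x+\delta|x|\B)+\delta|x|\B$. We call $F$ \emph{$(\delta,\kappa)$-stable} if every solution of $\dot x\in F_\delta(x)$ satisfies $|x(t)|\le\kappa|x(0)|$ for all $t\ge0$.
\end{defn}

Thus $\delta$ is a stability margin and $\kappa\ge1$ bounds the overshoot. For a $(\delta,\kappa)$-stable $F$, we set
\begin{equation}\label{eq:U}
U(x):=\sup\{|y(t)|^2\mid t\ge0,\ \dot y\in F_\delta(y),\ y(0)=x\}.
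\end{equation}
Then $|x|^2\le U(x)\le\kappa^2|x|^2$ and $U(\lambda x)=\lambda^2U(x)$ for $\lambda\in\R$. By concatenation of solutions, $U$ is nonincreasing along the solutions of $F_\delta$. No continuity of $U$ will be needed.

\section{Universality of Min of Quadratics}\label{sec:univ}

\subsection{A Converse Theorem}

For $V(x)=\min_kx^\top P_kx$ and $\lambda\in\R$, consider the condition
\begin{equation}\label{eq:dec}
x^\top P_kf\le\lambda V(x)\qquad\text{for all $x$, all $k$ active at $x$, and all }f\in F(x).
\end{equation}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, and in particular for system \eqref{eq:sw}, the following are equivalent:
\begin{enumerate}
\item[(i)] every solution converges to the origin;
\item[(ii)] the system is GAS;
\item[(iii)] some max-min of quadratics is a certificate;
\item[(iv)] some min of quadratics satisfies \eqref{eq:dec} with $\lambda<0$.
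\end{enumerate}
Moreover, stable or not, $\lambda(F)$ is the infimum of the $\lambda$ for which some min of quadratics satisfies \eqref{eq:dec}.
\end{thm}

The proof uses two results, established in Sections~\ref{sec:rob} and~\ref{sec:moreau}. The first is the standard robustness of stability.

\begin{lemma}\label{lem:rob}
If (i) holds, then $F$ is $(\delta,\kappa)$-stable for some $\delta$ and $\kappa$.
\end{lemma}

\begin{prop}\label{prop:min}
Let $F$ satisfy Assumption~\ref{ass} with $a=1$ and be $(\delta,\kappa)$-stable. Then \eqref{eq:dec} holds with $\lambda=-\delta/4$ for a minimum of at most $C(\kappa^2/\delta^3)^{n-1}$ quadratics.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescaling time, we may take $a=1$, so (i)$\Rightarrow$(iv) follows from the two results above. Essentially active indices are active, hence (iv)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is \cite[Theorem 1]{DTZ}, and (ii)$\Rightarrow$(i) is trivial.

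If $\lambda>\lambda(F)$, the map $x\mapsto F(x)-\lambda x$ satisfies Assumption~\ref{ass} and (i). Item (iv) for this map gives \eqref{eq:dec} for $F$. Conversely, assume \eqref{eq:dec} and take a solution $x(\cdot)$. If $k$ is active at $x(t)$, the nonnegative function $x(\cdot)^\top P_kx(\cdot)-V(x(\cdot))$ vanishes at $t$. Hence, almost everywhere, $\frac{d}{dt}V(x)=2x^\top P_k\dot x\le2\lambda V(x)$, and so $\lambda(F)\le\lambda$.
\end{proof}

\begin{oss}[Lie and Clarke derivatives]
Condition (iv) implies decrease in the sense of Clarke's derivative. The Lie derivative is less conservative for a given $V$, as shown in \cite{DTZ}. Over the whole family, however, the two notions certify the same systems.
\end{oss}

\begin{oss}[Symmetry]
The hypothesis $F(-x)=-F(x)$ cannot be dropped. Use the matrix $A_1$ of Example~\ref{ex:main} in the upper half-plane and $A_2$ in the lower one. This system is GAS and has a solution with $x(\pi)=-e^\pi x(0)$, so no max-min of quadratics decreases along its solutions.
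\end{oss}

\subsection{Proof of Lemma~\ref{lem:rob}}\label{sec:rob}

We claim that, for some $\delta$ and $T$, each solution of $F_\delta$ with $|x(0)|=1$ enters $\frac12\B$ by time $T$. Otherwise there are solutions $x_j$ of $F_{1/j}$ with $|x_j(0)|=1$ and $|x_j|\ge\frac12$ on $[0,j]$. Since $F_\delta(x)\subset(2a+1)|x|\B$, a subsequence converges locally uniformly. By the closure theorem for approximate solutions \cite[\S7]{Fil}, the limit solves \eqref{eq:di}. It contradicts (i), which proves the claim. By homogeneity, every solution of $F_\delta$ halves its norm within time $T$, and so $\kappa=e^{(2a+1)T}$ is admissible.\qed

\subsection{Proof of Proposition~\ref{prop:min}}\label{sec:moreau}

We regularize $U$ by inf-convolution, as is done for control-Lyapunov functions in \cite{CLSS}. The key observation is that, because $U$ is even and homogeneous, the result is an infimum of positive definite quadratic forms. We then select finitely many of them by convex approximation; a similar link is exploited in max-plus methods \cite{GMQ}.

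\emph{Step 1: Construction.} Let $L:=128\kappa^2/\delta^2$ and $W(x):=\inf_y\{U(y)+L|x-y|^2\}$. Restricting $y$ to the line spanned by a unit vector $u$ gives
\[
q_u(x):=\min_{s\in\R}\{s^2U(u)+L|x-su|^2\}=L\bigl(|x|^2-(z_u^\top x)^2\bigr),\qquad z_u:=\sqrt{\tfrac{L}{L+U(u)}}\;u .
\]
Thus $W=\inf_uq_u$. The least eigenvalue of $q_u$ is $LU(u)/(L+U(u))\ge\frac12$. If $y=su$ is the minimizer, then $\nabla q_u(x)=2L(x-y)$.

Set $h:=\delta/(18L)$ and $\eta:=\delta h/8$. Apply Lemma~\ref{lem:BI} of the Appendix to the symmetric set $\{z_u\}\subset\B$, with $\varepsilon=\eta/(2L)=\delta^2/(288L^2)$. It gives $u_1,\dots,u_K$, with $K\le C(L/\delta)^{n-1}$, such that $V:=\min_kq_{u_k}$ satisfies
\[
V(x)\le W(x)+\eta\qquad\text{for }|x|=1 .
\]

\emph{Step 2: Decrease.} Let $|x|=1$, let $k$ be active at $x$, and let $f\in F(x)$. Let $y$ be the minimizer defining $q_{u_k}(x)$, and put $p:=\nabla q_{u_k}(x)=2L(x-y)$. We have
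\[
L|x-y|^2\le V(x)\le U(x)+\eta\le2\kappa^2,\qquad |p|\ge p^\top x=2V(x)\ge1 .
\]
In particular $|x-y|\le\delta/8$. Let $v:=f+\frac\delta2p/|p|$, so that $|v|\le\frac32$. For $t\in[0,h]$, the point $y+tv$ is within $\delta/4$ of $x$ and has norm at least $\frac34$. Hence $v\in F_\delta(y+tv)$. The segment is therefore a solution of $F_\delta$, and $U(y+hv)\le U(y)$. It follows that
\[
V(x)-\eta\le W(x)\le U(y)+L|x-y-hv|^2=V(x)-h\,p^\top v+Lh^2|v|^2 .
\]
So $p^\top v\le\eta/h+\frac94Lh=\delta/4\le\delta|p|/4$, and
\[
p^\top f=p^\top v-\tfrac\delta2|p|\le-\tfrac\delta4|p|\le-\tfrac\delta2V(x).
\]
Since $p=2P_kx$, this is \eqref{eq:dec} with $\lambda=-\delta/4$.\qed

\section{The Number of Quadratics}\label{sec:count}

Let $\cF(\delta,\kappa)$ be the set of $(\delta,\kappa)$-stable maps which satisfy Assumption~\ref{ass} with $a=1$, and for which $-x\in F(x)$ for all $x$. The last requirement is a normalization: by Theorem~\ref{thm:main}(iv), adding $-x$ to $F(x)$ and convexifying preserves GAS. Let $\Km(\delta,\kappa)$ be the least $K$ such that every $F\in\cF(\delta,\kappa)$ has a certificate which is a min of at most $K$ quadratics. Define $\KM(\delta,\kappa)$ in the same way for max-min.

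\begin{thm}\label{thm:count}
Let $n\ge2$ and $\ell:=\log\kappa$. There are $c,C,\kappa_0$, depending only on $n$, such that for $\kappa\ge\kappa_0$ and $\delta\ell^2\le c$,
\begin{align}
c\Bigl(\frac{\kappa^2}{\delta^3\ell^4}\Bigr)^{n-1}&\le\Km(\delta,\kappa)\le C\Bigl(\frac{\kappa^2}{\delta^3}\Bigr)^{n-1},\label{eq:Kmin}\\
c\Bigl(\frac{\kappa}{\delta\ell^2}+\frac1{\delta^{n-1}}\Bigr)&\le\KM(\delta,\kappa)\le C\Bigl(\frac\kappa\delta+\frac{\log(\kappa/\delta)}{\delta^{n+1}}\Bigr).\label{eq:KMm}
\end{align}
\end{thm}

Both exponents in Proposition~\ref{prop:min} are therefore optimal, and for fixed $\kappa$ the exact order of $\Km$ is $\delta^{-3(n-1)}$. When $\delta$ is of order $\ell^{-2}$ and $\kappa\to\infty$, we get $\Km=\kappa^{2(n-1)+o(1)}$, whereas $\KM=\kappa^{1+o(1)}$ in every dimension. So the max operation is not needed for universality, but it greatly reduces the number of base functions.

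The upper bound in \eqref{eq:Kmin} is Proposition~\ref{prop:min}. We now prove the other three.

\subsection{The Upper Bound for Max-Min Functions}

Let $F\in\cF(\delta,\kappa)$ and $N:=\sqrt U$. To each unit vector $y$ we attach a local model $m_y$ of $N$, and a gate $g_y$ which discards the model away from $\pm y$. Both are built from a common finite list of linear forms.

\emph{Step 1: Gates.} Put $\rho:=\delta/(16\sqrt n)$, $\Lambda:=2\kappa/\rho$ and $J:=\lceil4\Lambda\rceil$. Let $i$ be an index maximizing $|y_i|$, and define
\[
g_y(x):=\max_{k\ne i}\ \min_{j\in\mathbb Z:\ |j/J-y_k/y_i|\le\rho}\ \Lambda\bigl|x_k-\tfrac jJx_i\bigr| .
\]
All gates together involve at most $n^2(4J+1)\le C\kappa/\delta$ linear forms. Let $x$ be a unit vector making an angle $\theta\in[0,\pi/2]$ with the line $\R y$. If $\theta\ge\delta/4$, then $|x-(x_i/y_i)y|\ge\delta/8$, so $|x_k-(y_k/y_i)x_i|\ge2\rho$ for some $k\ne i$. On the other hand, there is $\theta_0=c\delta<\delta/4$ such that $\theta\le\theta_0$ implies $|x_k/x_i-y_k/y_i|\le\rho/2$ for all $k$. In that case the fraction $j/J$ nearest to $x_k/x_i$ occurs in the minimum. Hence
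\begin{equation}\label{eq:gate}
g_y(x)\ge2\kappa\ \text{ if }\theta\ge\delta/4,\qquad g_y(x)\le\tfrac14\ \text{ if }\theta\le\theta_0 .
\end{equation}

\emph{Step 2: Local models.} Let $\eta:=\delta\sin\theta_0/64$. Let $\cP$ be the set of vectors $\nu/b$, where $\nu$ ranges over a $(\delta/64)$-net of the unit sphere and $b$ over the powers of $1+\eta$ in $[\delta/(4\kappa),1]$. Then $|\cP|\le C\delta^{-(n+1)}\log(\kappa/\delta)$. Put $y_0:=y/N(y)$, and let $\cP_y$ consist of the $\nu/b\in\cP$ such that
\begin{equation}\label{eq:adm}
\nu^\top y_0\le b,\qquad \nu^\top f\le-\delta/4\quad\forall f\in F(y+\tfrac\delta4\B).
\end{equation}
Taking $f=-y$ shows that $\nu^\top y\ge\delta/4$. So $m_y(x):=\max_{p\in\cP_y}|p^\top x|$ satisfies $m_y(y)\le N(y)$. We claim that $\cP_y\ne\emptyset$ and that
\begin{equation}\label{eq:model}
m_y(x)\ge N(x)\,\frac{1+\delta\sin\theta/32}{1+\eta}\qquad\text{if }\theta\le\delta/4 .
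\end{equation}

By symmetry we may assume $x^\top y>0$. Put $x_0:=x/N(x)$ and $D:=\co F(y+\frac\delta4\B)+\frac\delta2\B$. If $z$ makes an angle at most $\delta/4$ with $y$, then $|z|D\subset F_\delta(z)$. So $N$ is nonincreasing along any segment in this convex cone whose direction lies in $\R_{\ge0}D$. Since $N((1+\varepsilon)x_0)>N(y_0)$, the vector $(1+\varepsilon)x_0-y_0$ is not in $\R_{\ge0}D$ for any $\varepsilon>0$. Separating it from this convex cone and letting $\varepsilon\to0$, we obtain a unit vector $\nu^*$ with
\[
\nu^{*\top}(x_0-y_0)\ge0,\qquad \nu^{*\top}f\le-\delta/2\quad\forall f\in F(y+\tfrac\delta4\B).
\]
Let $e$ be the direction of $x_0-y_0$, or $e=\nu^*$ if $x_0=y_0$. Choose $\nu$ in the net within $\delta/64$ of the direction of $\nu^*+\frac\delta{16}e$. Then $|\nu-\nu^*|\le9\delta/64$ and $\nu^\top e\ge\delta/17-\delta/64\ge\delta/32$. As $|f|\le\frac54$, the second condition in \eqref{eq:adm} holds. Therefore $\nu^\top y_0\in[\delta/(4\kappa),1]$, and we can choose $b$ with $\nu^\top y_0\le b\le(1+\eta)\nu^\top y_0$. Finally,
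\[
\nu^\top(x_0-y_0)\ge\tfrac\delta{32}|x_0-y_0|\ge\tfrac\delta{32}|y_0|\sin\theta\ge\tfrac\delta{32}\,\nu^\top y_0\sin\theta,
\]
which gives \eqref{eq:model}.

\emph{Step 3: The certificate.} Define $H:=\min_{|y|=1}\max\{m_y,g_y\}$. Only finitely many distinct functions occur in this minimum. Fix a unit vector $x$. The choice $y=x$ gives $H(x)\le N(x)\le\kappa$. By \eqref{eq:gate} and \eqref{eq:model}, every $y$ attaining the minimum at $x$ has $\theta<\theta_0$, and then $g_y(x)\le\frac14<\frac12\le m_y(x)$. Consequently, near $x$, the value of $H$ is always that of a form $|p^\top\cdot|$ with $p\in\cP_y$ for such a $y$, and with $|p^\top x|=H(x)\ge\frac12$. By \eqref{eq:adm} and symmetry, each of these forms satisfies
\[
(p^\top x)(p^\top f)\le-\tfrac\delta4|p|\,|p^\top x|\le-\tfrac\delta{16}\qquad\forall f\in F(x).
\]
Now $V(x):=H(x)^2+\frac\delta{32}|x|^2$ is a max-min of quadratics with matrices $pp^\top+\frac\delta{32}I$, where $p$ belongs to $\cP$ or to a gate. Distinct quadratics cannot agree on an open set, so the essentially active ones at $x$ come from the forms just described. Thus $2x^\top P_kf\le-\delta/16$ for $k\in\alpha_V(x)$ and $f\in F(x)$, and $V$ is a certificate.\qed

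\subsection{The Lower Bounds}

We use only that a certificate is nonincreasing along solutions. The first inclusion below forces $V$ to be almost constant on many small caps, and much larger around each of them.

\emph{Step 1: The inclusion.} Let $A$ be a large absolute constant, and put $\tau:=A\delta\ell^2$ and $G:=\ell/\tau$. By hypothesis we may assume $\tau\le1/100$, so $G\ge1$. Note that $G\delta=1/(A\ell)$. Choose a maximal symmetric set of \emph{centers} on the unit sphere, with mutual geodesic distances at least $6\tau$. For a unit vector $x$, let $r(x)$ be its distance to the centers. When $0<r(x)<3\tau$, let $e(x)$ be the unit tangent vector pointing to the nearest center. Define $F(x)$ as the convex hull of the following vectors, and extend $F$ by homogeneity:
\[
\begin{array}{lll}
\text{(a)}&-x&\text{always},\\[2pt]
\text{(b)}&-4\delta x+b,\quad b\perp x,\ |b|\le\frac12&\text{if }r(x)\le\tau/2,\\[2pt]
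\text{(c)}&-4\delta x+\frac12e(x)&\text{if }\tau/2\le r(x)\le2\tau,\\[2pt]
\text{(d)}&\frac12(1-\frac1\ell)x+\frac1{2G}e(x)&\text{if }\tau+2\delta\le r(x)\le2\tau-2\delta .
\end{array}
\]
Assumption~\ref{ass} holds with $a=1$. To prove that $F\in\cF(\delta,\kappa)$, we show that
\[
w(x):=\log|x|+G\min\bigl\{(r(x/|x|)-\tau)_+,\ \tau\bigr\}
\]
is nonincreasing along $F_\delta$. This suffices because the second term lies in $[0,\ell]$.

At a unit vector $x$, Clarke's gradient of $w$ consists of vectors $p=x-g\,e(x)$ with $0\le g\le G$. Here $g=0$ if $r(x)\notin[\tau,2\tau]$, and $g=G$ if $r(x)\in(\tau,2\tau)$. A point of $x+\delta\B$ has norm at least $\frac12$, and its direction $\hat x$ makes an angle at most $\arcsin\delta<2\delta$ with $x$. It is thus enough to check that
\begin{equation}\label{eq:check}
p^\top f\le-2\delta(1+g)
\end{equation}
for the vectors $f$ in (a)--(d) at $\hat x$. We have $x^\top\hat x\ge1-\delta^2$. Unit tangent vectors at one of the two points have scalar product at most $\delta$, in absolute value, with the other point. If $g>0$, then $|e(x)-e(\hat x)|\le C\delta/\tau$ with $C$ absolute, so $e(x)^\top e(\hat x)\ge1-1/(4\ell)$ for large $A$. In the four cases, $p^\top f$ is therefore at most
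\[
-1+\delta^2+G\delta,\qquad -2\delta,\qquad -2\delta-g/4,\qquad -\tfrac3{8\ell}+G\delta,
\]
respectively, with $g=0$ in case (b) and $g=G$ in case (d). As $2\delta(1+g)\le4G\delta=4/(A\ell)$, inequality \eqref{eq:check} holds for large $A$.

\emph{Step 2: Constraints on $V$.} By maximality of the centers, the set $\Pi:=\{r\le\tau/2\}$ has measure at least $c$. Let $x\in\Pi$, and let $x'$ be a unit vector at distance $2\tau-2\delta$ from the center nearest to $x$. Starting from $x'$ and using (d), then (c), then (b), a solution reaches the ray through $x$. The first phase increases the logarithm of the norm by $G(1-1/\ell)(\tau-4\delta)\ge\ell-2$. The other two decrease it by at most $16\delta\tau\le1$. Hence every certificate satisfies
\begin{equation}\label{eq:wall}
V(x')\ge\mu^2V(x),\qquad\mu:=e^{-3}\kappa .
\end{equation}
Every geodesic issued from $x$ meets such a point $x'$ within distance $3\tau$. Moreover, if $V$ is differentiable at an interior point $x$ of $\Pi$, the solutions of type (b) give
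\begin{equation}\label{eq:flat}
|\nabla V(x)-2V(x)x|\le16\delta V(x).
\end{equation}

\emph{Step 3: Min of quadratics.} Take $x$ as in \eqref{eq:flat} and a matrix $P=P_k$ active at $x$. Write $q:=V(x)$ and $\|z\|_P:=\sqrt{z^\top Pz}$. Since $V\le\|\cdot\|_P^2$ with equality at $x$, we have $\nabla V(x)=2Px$, and so $|Px-qx|\le8\delta q$. For each unit $b\perp x$, apply \eqref{eq:wall} on the geodesic with direction $b$:
\[
\mu\sqrt q\le\|x'\|_P\le\sqrt q+3\tau\|b\|_P .
\]
By the Courant--Fischer theorem, the second smallest eigenvalue of $P$ is at least $\Gamma q$, where $\Gamma:=(\mu-1)^2/(3\tau)^2\ge2$. The smallest one is at most $q$, hence simple. The component of $x$ orthogonal to its eigenvector has norm at most $8\delta/(\Gamma-1)\le C\delta\tau^2/\kappa^2$. So almost all of $\Pi$ is covered by $2K$ caps of radius $C\delta\tau^2/\kappa^2$. Comparing measures gives the lower bound in \eqref{eq:Kmin}.

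\emph{Step 4: Max-min of quadratics.} For $x,x'$ as in \eqref{eq:wall}, choose $S_j$ attaining the maximum at $x'$, and then $k\in S_j$ attaining the minimum over $S_j$ at $x$. With $P=P_k$, we have $\|x\|_P^2\le V(x)$ and $\|x'\|_P^2\ge V(x')$. Hence
\[
\mu\|x\|_P\le\|x'\|_P\le\|x\|_P+3\tau\|P\|^{1/2}.
\]
If $v_k$ is a unit eigenvector for the largest eigenvalue of $P_k$, it follows that $|v_k^\top x|\le3\tau/(\mu-1)$. So $\Pi$ is covered by $K$ bands of measure at most $C\tau/\kappa$, and $\KM\ge c\kappa/(\delta\ell^2)$.

\emph{Step 5: A second inclusion.} Fix an even function $N_0$, homogeneous of degree one, smooth and positive away from $0$, with $N_0(1,\xi)=1-|\xi|^2$ for $\xi\in\R^{n-1}$, $|\xi|\le\frac12$. Put $w:=\log N_0$ and, for $x\neq0$,
\[
F(x):=\{v\mid |v|\le|x|,\ \nabla w(x)^\top v\le-A\delta\}.
\]
For $A$ large, depending on $N_0$, and $\delta$ small, we have $-x\in F(x)$, and $w$ is nonincreasing along $F_\delta$. Hence $F\in\cF(\delta,\kappa)$ if $\kappa_0$ is large.

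Let $V$ be a certificate, differentiable at a unit vector $x$, and put $p:=\nabla\log\sqrt V(x)$. For each unit $b\perp\nabla w(x)$, the vector $-2A\delta x+b/2$ is the initial velocity of a straight-line solution, so $p^\top b\le4A\delta$. Also $p^\top x=\nabla w(x)^\top x=1$. Therefore $|p-\nabla w(x)|\le C\delta$. Thus
\[
\phi(\xi):=\sqrt{V(1,\xi)}=e^{\gamma(\xi)}(1-|\xi|^2)\qquad\text{for }|\xi|\le\tfrac12,
\]
where $\gamma$ is $C\delta$-Lipschitz. Suppose that $V(1,\cdot)$ coincides with the same quadratic near two points $\xi$ and $\xi+d$ of this ball. By convexity of norms, $\phi(\xi+d)\ge\phi(\xi)+\nabla\phi(\xi)^\top d$. Dividing by $e^{\gamma(\xi)}$ gives $|d|^2\le C\delta|d|$. Almost every $\xi$ has a neighborhood on which a single quadratic is active. So almost all of the ball is covered by $K$ sets of diameter at most $C\delta$, and $\KM\ge c\delta^{-(n-1)}$. This completes the proof of Theorem~\ref{thm:count}.\qed

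\section{Linear Switched Systems and Computability}\label{sec:lin}

\subsection{Necessary and Sufficient Matrix Inequalities}

We return to \eqref{eq:sw}. For an integer $s\ge2$, fix unit vectors $u_1,\dots,u_K$ such that each unit vector is within $s^{-2}$ of one of them. Put $R_l:=u_lu_l^\top-(1-s^{-4})I$. The cones $\{x^\top R_lx\ge0\}$ then cover $\R^n$. Given $\lambda\in\R$, consider
\begin{equation}\label{eq:lmi}
A_i^\top P_k+P_kA_i-2\lambda P_k+s(P_l-P_k)+\sum_{j=1}^m\beta_{iklj}Q_{ij}+\nu_{ikl}R_l\prec0\qquad\forall i,k,l,
\end{equation}
in the unknowns $P_k\succ0$, $\beta_{iklj}\ge0$ and $\nu_{ikl}\ge0$. In contrast with \eqref{eq:bmi}, these inequalities are linear in the unknowns, and there are only $MK^2$ of them.

\begin{thm}\label{thm:lmi}
If \eqref{eq:lmi} is feasible for some $s$, then $\lambda(F)<\lambda$. If $\lambda(F)<\lambda$, then \eqref{eq:lmi} is feasible for all large $s$. In particular, \eqref{eq:sw} is GAS if and only if \eqref{eq:lmi} is feasible with $\lambda=0$ for some $s$, and $\min_kx^\top P_kx$ is then a certificate.
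\end{thm}

\begin{proof}
Assume \eqref{eq:lmi} and let $V:=\min_kx^\top P_kx$. Given $x\in\Omega_i$ and $k$ active at $x$, choose $l$ with $x^\top R_lx\ge0$. The last three terms of \eqref{eq:lmi} are nonnegative at $x$. As the inequalities are strict, \eqref{eq:dec} holds with some $\lambda'<\lambda$, and Theorem~\ref{thm:main} gives $\lambda(F)\le\lambda'$.

Conversely, let $\lambda(F)<\lambda$. Theorem~\ref{thm:main} gives a finite family $\mathcal V$ of matrices whose minimum $V$ satisfies \eqref{eq:dec} with some $\lambda'<\lambda$. For $P\in\mathcal V$ and $|u|=1$, consider
\[
u^\top(A_i^\top P+PA_i-2\lambda P)u+s\Bigl[V(u)-u^\top Pu+\sum_j\min\{0,u^\top Q_{ij}u\}\Bigr].
\]
The bracket is continuous and nonpositive. It vanishes only when $P$ is active at $u$ and $u\in\Omega_i$, and there the first term is negative. By compactness, there is $\varepsilon>0$ such that the expression is at most $-\varepsilon$ for all $u$, $P$, $i$ and all large $s$.

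Let $P_l$ be a member of $\mathcal V$ active at $u_l$, repetitions being allowed. Let $\beta_{iklj}=s$ if $u_l^\top Q_{ij}u_l<0$, and $\beta_{iklj}=0$ otherwise. Denote by $S$ the left-hand side of \eqref{eq:lmi} without its last term. Then $u_l^\top Su_l\le-\varepsilon$ and $\|S\|\le bs$, with $b$ independent of $s$. A unit vector with $x^\top R_lx\ge0$ is within $2s^{-2}$ of $\pm u_l$. So $x^\top Sx\le-\varepsilon+4b/s<0$ for large $s$. Since $u_l^\top R_lu_l>0$, the strict S-lemma \cite{PT} provides $\nu_{ikl}\ge0$ with $S+\nu_{ikl}R_l\prec0$.

The last assertion follows because, by Theorem~\ref{thm:main}, GAS is equivalent to $\lambda(F)<0$.
\end{proof}

\subsection{Undecidability}

It is natural to ask when the search in Theorem~\ref{thm:lmi} can be stopped. Call \eqref{eq:sw} \emph{rational polyhedral} if the $A_i$ are rational and $\Omega_i=C_i\cup-C_i$, where the $\pm C_i$ are full-dimensional rational polyhedral cones with disjoint interiors. Then $F$ is the Filippov regularization of a conewise linear vector field.

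\begin{thm}\label{thm:undec}
For each $n\ge4$, the set of GAS rational polyhedral systems in $\R^n$ is recursively enumerable but not decidable. No computable function of the system data bounds, for GAS systems, the least number of quadratics in a certificate.
\end{thm}

We reduce from a problem on Turing machines. A \emph{configuration} consists of a state and a tape $(a_i)_{i\in\mathbb Z}$, with the head at $0$. Depending on the state and on $a_0$, the partial transition map $T$ changes the state and either rewrites $a_0$ or shifts the tape by one cell. The machine is \emph{reversible} if $T$ is injective. A configuration is \emph{immortal} if all its iterates are defined. Kari and Ollinger \cite{KO} proved that it is undecidable whether a given reversible machine has an immortal configuration.

\begin{prop}\label{prop:red}
From a reversible machine one can compute a rational polyhedral system in $\R^4$ which is GAS if and only if the machine has no immortal configuration.
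\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Undecidability follows from Proposition~\ref{prop:red}, after appending equations $\dot x_i=-x_i$ if $n>4$. For fixed $K$ there are finitely many max-min structures. The existence of a certificate with $K$ quadratics is thus a first-order sentence over the reals, and is decidable by Tarski's theorem \cite{Tar}. By Theorem~\ref{thm:main}, the system is GAS if and only if one of these sentences is true. This proves enumerability. A computable bound on $K$ would make GAS decidable.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:red}}

The first step is the classical encoding of a machine by affine maps of rectangles \cite{Moo,BBKPT}. We then realize this map as the return map of a conewise linear flow, and control all Filippov solutions.

\emph{Step 1: A planar map.} Let the states be positive integers, let the alphabet be $\{1,\dots,d\}$, and put $B:=2d+1$. For a finite word $w$, set
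\[
I_w:=\sum_{i=1}^{|w|}(2w_i-1)B^{-i}+[0,B^{-|w|}].
\]
A \emph{cylinder} is the set of configurations with a given state $q$, for which $a_0a_1\cdots$ begins with a given word $w$ and $a_{-1}a_{-2}\cdots$ with a given word $v$. Its \emph{rectangle} is $(2q+I_w)\times I_v$. Two cylinders meet if and only if their rectangles do. In that case their intersection is a cylinder, whose rectangle is the intersection of the two rectangles.

The domain of $T$ is a disjoint union of cylinders $E_1,\dots,E_r$ with $|v|=|w|=1$. Let $X_1,\dots,X_r$ be their rectangles. The map $T$ sends the subcylinders of $E_j$ bijectively to those of the cylinder $T(E_j)$. The corresponding rectangles are related by a rational affine map $\varphi_j$, with linear part $I$ or $\diag(B,1/B)^{\pm1}$. The $X_j$ are pairwise disjoint, and so are the $\varphi_j(X_j)$, by reversibility. Let $\varphi$ be the partial map equal to $\varphi_j$ on $X_j$.

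We claim that $\varphi$ has an infinite forward orbit if and only if $T$ has an immortal configuration. Each configuration determines a point, common to the rectangles of all cylinders containing it, and this encoding takes orbits of $T$ to orbits of $\varphi$. Conversely, say that a configuration $\omega$ \emph{matches} a point $Z$ if $\omega$ belongs to every cylinder whose rectangle contains $Z$. By compactness, every $Z\in X_j$ has a matching $\omega$, and $\omega\in E_j$. Suppose that the rectangle of a cylinder $E'$ contains $\varphi(Z)$. Then $E'\cap T(E_j)=T(E)$ for a subcylinder $E$ of $E_j$ whose rectangle contains $Z$, so $T\omega\in E'$. Thus $T\omega$ matches $\varphi(Z)$, and the claim follows by induction.

\emph{Step 2: Tubes.} For $k=0,\dots,7$, we construct rational affine vector fields $f_{jk}$ on $\R^2$ and full-dimensional rational polytopes $\Theta_{jk}\subset[0,1]\times\R^2$, with these properties.
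\begin{enumerate}
\item[(T1)] For each $k$, the polytopes $\Theta_{1k},\dots,\Theta_{rk}$ are pairwise disjoint, and $\Theta_{j0}=[0,1]\times X_j$.
\item[(T2)] Start from $Z\in X_j$ and follow $dZ/ds=f_{jk}(Z)$ for $s\in[0,1]$, successively for $k=0,\dots,7$. Then $(s,Z(s))$ stays in $\Theta_{jk}$ during stage $k$, and the final point is $-\varphi_j(Z)$.
\end{enumerate}
Let $c_j$ be the center of $X_j$ and $c_j':=-\varphi_j(c_j)$. Choose a nonzero rational vector $v$ parallel to none of the differences $c_j-c_{j'}$ and $c'_j-c'_{j'}$, $j\ne j'$. The linear part of $-\varphi_j$ lies in $SL_2(\mathbb Q)$. It is therefore a product of four shears, each of the form $\exp Y=I+Y$ with $Y$ rational and nilpotent. The stages are:
\begin{itemize}
\item $k=0$: the contraction $-\gamma(Z-c_j)$, in the tube $[0,1]\times X_j$;
\item $k=1,2$: the constant fields carrying $c_j$ to $jv$, and then $jv$ to $c_j'$;
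\item $k=3,\dots,6$: the four shear fields $Y(Z-c_j')$;
\item $k=7$: the expansion $\gamma(Z-c_j')$, in the tube $[0,1]\times(-\varphi_j(X_j))$.
\end{itemize}
In stages $1$ to $6$, the slices of the tube are the squares of side $\varepsilon$ centered at the current position of $c_j$. By the choice of $v$, the centers never collide, so (T1) holds for a small rational $\varepsilon$. For a large integer $\gamma$, the contracted rectangles stay inside these squares. The factors $e^{-\gamma}$ and $e^{\gamma}$ cancel, which gives (T2). All these choices are effective.

\emph{Step 3: The system.} Let $p_k:=(4-k,\,k(8-k))$ for $0\le k\le8$, and extend by $p_{k+8}=-p_k$. These vectors turn counterclockwise. Write $x=(y,z)\in\R^2\times\R^2$. When $y\neq0$ lies in the sector between $p_k$ and $p_{k+1}$, introduce coordinates $N>0$, $s\in[0,1]$ and $Z\in\R^2$ by
\[
y=N\bigl((1-s)p_k+sp_{k+1}\bigr),\qquad z=(-1)^{\lfloor k/8\rfloor}NZ .
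\]
In each sector, $N$, $Ns$ and $NZ$ are rational linear functions of $x$. For $0\le k\le7$, the condition $(s,Z)\in\Theta_{jk}$ thus defines a rational polyhedral cone $C_{jk}$, and it defines $-C_{jk}$ in sector $k+8$. On $\pm C_{jk}$ we use the vector field
\[
\dot N=0,\qquad\dot s=1,\qquad\dot Z=f_{jk}(Z).
\]
This field is linear in $x$, with the same rational matrix on both cones. Let $\mathcal C$ be the union of all the $\pm C_{jk}$. Outside $\mathcal C$ we use $\dot x=-x$, cutting the complement into polyhedral cones along the hyperplanes of all the facets.

\emph{Step 4: The solutions.} The coordinate $Z$ changes sign when stage $7$ is followed by stage $0$. By (T2), an infinite orbit of $\varphi$ therefore gives a solution with $N$ constant, and the system is not GAS.

Assume now that $\varphi$ has no infinite orbit. A solution which is outside the closed cone $\mathcal C$ at some time follows $\dot x=-x$ from then on. So consider a nonzero solution that stays in $\mathcal C$. Then $y\ne0$, and $\sigma:=k+s$ lifts to a locally Lipschitz real function of time. For almost every $t$ we have $\dot x=\theta g-(1-\theta)x$, where $\theta\in[0,1]$ and $g$ is a convex combination of the tube fields available at $x$.

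If $\sigma\notin\mathbb Z$, only one tube field is available, by (T1). Hence
\begin{equation}\label{eq:clock}
\dot\sigma=\theta,\qquad\dot N=-(1-\theta)N,\qquad\dot Z=\theta f_{jk}(Z).
\end{equation}
Almost everywhere on a set of times $\{\sigma=k\}$, with $k\in\mathbb Z$, the derivative of $\det(p_k,y)$ vanishes. There, the derivative of this linear form is zero along $-x$, and positive along the tube fields of both adjacent sectors. So $\theta=0$, and \eqref{eq:clock} holds again. It follows that $\sigma$ is nondecreasing and $N(t)=N(0)e^{\sigma(t)-\sigma(0)-t}$.

Suppose that $\sigma\to\infty$. While $\sigma$ crosses an interval $(k,k+1)$, the solution stays in one tube, by connectedness. By \eqref{eq:clock}, $Z$ follows the flow of that tube with $\sigma$ as time. When stage $0$ begins, $Z$ lies in some $X_j$. By (T1) and (T2), the solution then passes through $\Theta_{j0},\dots,\Theta_{j7}$ and begins the next stage $0$ at $\varphi(Z)$. This produces an infinite orbit, a contradiction.

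Hence $\sigma$ is bounded and $N(t)\to0$. Since $|x|/N$ is bounded on $\mathcal C\setminus\{0\}$, we get $x(t)\to0$. All solutions converge, so the system is GAS by Theorem~\ref{thm:main}.\qed

\section{Conclusions}\label{sec:conc}

Max-min of quadratics are universal for linear systems with symmetric conic switching regions, and a certificate can always be found by solving linear matrix inequalities. Its size is controlled by the margin and the overshoot, but for polyhedral regions it cannot be bounded effectively from the system data.

Some questions are not settled here. For max-min functions with fixed overshoot, Theorem~\ref{thm:count} only places the exponent of $1/\delta$ between $n-1$ and $n+1$. Its lower bounds use general homogeneous inclusions, and smaller bounds may hold for subclasses of \eqref{eq:sw}. Finally, Theorem~\ref{thm:undec} does not cover dimension three, or partitions in which each region is given by a single quadratic inequality.

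\appendix
\section{A Technical Lemma}

The following result and its proof are essentially those of Bronshtein and Ivanov \cite{BI}.

\begin{lemma}\label{lem:BI}
Let $Z\subset\B$ be nonempty and $\varepsilon\in(0,1)$. There is $Z'\subset Z$, with at most $C\varepsilon^{-(n-1)/2}$ points, such that $\max_{z\in Z'}z^\top x\ge\sup_{z\in Z}z^\top x-\varepsilon$ for all unit vectors $x$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto the closed convex hull $H$ of $Z$. Take a $\sqrt\varepsilon$-net of the sphere of radius $2$, with at most $C\varepsilon^{-(n-1)/2}$ points. Given a unit vector $x$, let $z^*$ maximize $z^\top x$ over $H$. Choose $s\ge1$ such that $w^*:=z^*+sx$ has norm $2$. Let $w$ be a point of the net within $\sqrt\varepsilon$ of $w^*$, and put $z:=\pi(w)$. Since $(w-z)^\top(z^*-z)\le0$,
\[
s\,x^\top(z^*-z)\le(w^*-w)^\top(z^*-z)-|z^*-z|^2\le\varepsilon/4 .
\]
By Carath\'eodory's theorem, each $\pi(w)$ is within $\varepsilon/2$ of a convex combination of $n+1$ points of $Z$. Let $Z'$ collect these points.
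\end{proof}

\end{document}
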